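\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\enc}{\mathrm{enc}}

\title{A Three-Dimensional SFT with Optimally Sparse Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a nontrivial binary three-dimensional subshift of finite type in which every vertical column contains at most one nonzero symbol. It is deterministic both upward and downward, and it is conjugate to a set of Wang tilings with at most two nonzero cubes per column. Both bounds are optimal. They improve the bounds two and four of Salo and T\"orm\"a, and the example minimizes all five of their sparseness invariants at once.
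\end{abstract}

\section{Introduction}

A subshift of finite type, or SFT, consists of the colorings of a lattice that avoid finitely many given patterns. Up to conjugacy, the three-dimensional SFTs are the sets of tilings by Wang cubes: unit cubes with colored faces, placed so that adjacent faces agree. The \emph{trace} $T(X)$ of a subshift $X$, also called its projective subdynamics, is the set of bi-infinite words seen along vertical columns. We single out a \emph{zero} symbol, and call the trace \emph{$k$-sparse} if none of its points has more than $k$ nonzero symbols.

This paper determines how sparse the trace of a nontrivial SFT can be. Pavlov and Schraudner \cite{PS} showed that in two dimensions it cannot be sparse at all; see also \cite{Sa}. Salo and T\"orm\"a \cite{ST} then found a three-dimensional SFT with a $2$-sparse trace.

To state their result in full, let $\alpha(X)$ be the least $k$ such that $T(X)$ is $k$-sparse. Let $\beta(X)$ be the least $k$ such that the nonzero symbols of every column can be covered by $k$ intervals of uniformly bounded length. Let $\underline\alpha(X)$ and $\underline\beta(X)$ be the infima of these quantities over the subshifts conjugate to $X$, and let $\overline\beta(X)$ be the supremum of $\beta$. The main theorem of \cite{ST} gives a set of Wang cubes, deterministic in one vertical direction, with
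\[ (\alpha,\underline\alpha,\beta,\underline\beta,\overline\beta)=(4,2,2,2,4). \]
We know of no later improvement. Our main theorem gives the optimal values.

\begin{theorem}\label{thm:main}
There is a set of Wang cubes whose set of tilings $X$ is deterministic in both vertical directions and satisfies
\[ \alpha(X)=2,\quad \underline\alpha(X)=1,\quad \beta(X)=2,\quad \underline\beta(X)=1,\quad \overline\beta(X)=2. \]
No set of Wang cubes with a nonzero tiling has a smaller value of any of these five quantities.
\end{theorem}

This settles Question~1 of \cite{ST}. Four of the five values asked about there are attained simultaneously, and the remaining one, $\beta=1$, is impossible. Write $X_{\le k}\subset\{0,1\}^\Z$ for the set of words with at most $k$ ones. A recoding gives the following.

\begin{theorem}\label{thm:binary}
For every $k\ge1$ there is an SFT $Y\subset\{0,1\}^{\Z^3}$, deterministic in both vertical directions, with $T(Y)=X_{\le k}$.
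\end{theorem}

The case $k=2$, with one direction of determinism, is in \cite{ST}. The case $k=1$ answers Question~2 of that paper. Two-sided determinism means that a horizontal slab of bounded thickness determines the whole configuration, so we also answer its Question~6.

\begin{corollary}
There is a nontrivial binary $\Z^3$-SFT with $1$-sparse trace on which the horizontal $\Z^2$-action is expansive.
\end{corollary}

The general plan comes from \cite{ST}: the nonzero cells form hierarchical connected sets, and too many of these over one column are forced to collide. The surfaces used there can be stacked in pairs, so we need a different geometry. The hierarchy is enforced by the fixed-point method of G\'acs \cite{Ga} and of Durand, Romashchenko and Shen \cite{DRS}. A reversible form of that method was developed by Zinoviadis \cite{Zi}; ours uses the reversible circuits of Bennett and Toffoli \cite{Be,To}. The lower bounds in Theorem~\ref{thm:main} follow from the stacking argument in the last section of \cite{ST}.

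\section{Preliminaries}

\subsection{Symbolic dynamics}

A \emph{subshift} is a closed translation-invariant subset of $\Sigma^{\Z^3}$, where $\Sigma$ is finite and contains $0$. A \emph{block code} is a continuous translation-equivariant map between subshifts, and a \emph{conjugacy} is a bijective block code. We always require conjugacies to preserve the zero configuration. Finite products of SFTs, and subshifts conjugate to SFTs, are SFTs. A subshift is \emph{deterministic upward} if its configurations are determined by their restrictions to the negative heights. Downward determinism is symmetric.

\subsection{Limited independence}

The values of a uniformly random polynomial of degree less than $K$ over a finite field, taken at distinct points, are uniform and $K$-wise independent. We use the following bound of Bellare and Rompel \cite{BR}. If $k\ge4$ is even, and $V$ is a sum of $k$-wise independent $[0,1]$-valued random variables with $\mathbb EV=\mu$, then for all $a>0$,
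\begin{equation}\label{eq:tail}
\Pr(|V-\mu|>a)\le 8\bigl((k\mu+k^2)/a^2\bigr)^{k/2}.
\end{equation}

\subsection{Conventions and the idea of the construction}

We write points of $\R^3$ as $(w,z)$, with horizontal projection $\pi(w,z)=w\in\R^2$ and height $z$. The horizontal axes point east and north, and $|\cdot|$ is the Euclidean norm.

Seen at scale $n$, the nonzero cells lie in chains of overlapping double cones, called \emph{beads}. The beads get steeper as $n$ grows. A fixed vertical distance is therefore negligible on high levels, and two structures that share a column have high-level beads that touch. Inside each bead run many chains of smaller beads. Some of these, the \emph{hairs}, reach out to pseudorandom points near its surface. We choose the points so that whenever two beads touch, even tangentially, the tips of two of their hairs touch. The contact thus descends to level $0$, where a local rule can see it. Beads also touch within a legal structure, so we pass down a certificate of illegality together with the contact.

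Let $\ell_0$ be a large integer, to be fixed last, and let $\kappa=10^5$. Put
\begin{gather*}
\ell_{n+1}=\ell_n^2,\qquad R_n=2^{\ell_n},\qquad S_n=\kappa^n,\qquad \epsilon_n=100\cdot2^{-n},\\
G_n=2^{-n}\Z^3,\qquad \Lambda_n=128R_n(\Z^2\times S_n\Z),\qquad \|(w,z)\|_n=|w|+|z|/S_n.
\end{gather*}
Absolute constants, including those in $O(\cdot)$, are independent of $n$ and $\ell_0$. When a level $n\ge1$ is understood, we abbreviate
\[ R=R_n,\quad r=R_{n-1},\quad \epsilon=\epsilon_n,\quad \|\cdot\|=\|\cdot\|_n,\quad d=100r,\quad W=r^{2b+3}, \]
where $b$ is an absolute integer constant from Section~\ref{sec:sft}. Since $R=r^{\ell_{n-1}}$, each fixed power of $r$ is less than $R^{1/100}$ once $\ell_0$ is large, and $2^n\le S_n\le r$. We use such estimates without comment.

On level $n$, the \emph{time} of $(w,z)$ is $t=z/S_n$. We write $[w,t]$ for this point, so that $\|[w,t]\|=|w|+|t|$. The \emph{speed} of a path is its horizontal length per unit of time.

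\section{Networks in $\R^3$}

We use a finite set of \emph{colors}, independent of $n$ and $\ell_0$, which is listed in Section~\ref{sec:children}. Some colors are \emph{tip} colors, and some tip colors are \emph{armed}. Two colors are \emph{rivals} if they are equal or both armed.

\begin{definition}
A \emph{network of level $n$} is a directed graph in which every vertex $x$ has a position in $\R^3$, also written $x$, a \emph{reading} $\rd(x)\in G_n/\Lambda_n$, and a color $c(x)$. Its incoming edges and its outgoing edges are each numbered from $1$, and the numbers are called \emph{ports}. We require the following.
\begin{enumerate}
\item Every vertex $x$ has an incoming edge, an outgoing edge, and at most ten edges in all. The height of $x-\rd(x)$ is an integer.
\item For every edge $x\to y$ we have $c(x)\ne c(y)$. The vector $y-x=(w,z)$ represents $\rd(y)-\rd(x)$ and satisfies
\[ R_n/\kappa\le|w|\le R_n/4,\qquad 1.2\,S_nR_n\le z\le1.3\,S_nR_n. \]
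\end{enumerate}
\end{definition}

Networks need not be connected, and distinct vertices may share a position. The \emph{type} of $x$ lists its reading and color and, for each port, the edge vector and the color and port at the other end. For one existence proof we also use \emph{fragments}. These are defined in the same way, except that some of the neighbors described by the types may be missing.

The \emph{$x$-coordinates} of a point $p$ are $\rd(x)+p-x\in\R^3/\Lambda_n$. The \emph{offset} of $x$ is $\pi(x-\rd(x))\in\R^2/128R_n\Z^2$. Both depend only on the component of $x$. The \emph{depth} of $p$ in $x$ is the concave function $\delta_x(p)=R_n-\|p-x\|_n$, and the \emph{bead} of $x$ is the set where $\delta_x\ge0$.

\begin{definition}
Points $p,p'$ \emph{touch} on level $n$ if $\|p-p'\|_n\le2R_n+\epsilon_n$ and their heights differ by at most $1.6\,S_nR_n$. They are \emph{near} if $\|p-p'\|_n\le2.4R_n$. On level $0$, both relations also require equal heights. Two distinct vertices \emph{clash} if they touch, and they have different offsets or rival colors.
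\end{definition}

The first lemma says that the apexes of beads are hidden in other beads.

\begin{lemma}\label{lem:cover}
In a network of level $n\ge1$, every point of a bead lies in a bead of the same component whose center differs from it in time by at most $0.775R$.
\end{lemma}

\begin{proof}
Let $x+[w,t]$ be in the bead of $x$, with $t>0.775R$, and let $x+[o,h]$ be a successor of $x$. Then $0<h-t\le0.525R$, and
\[ |w-o|+(h-t)\le(R-t)+R/4+(1.3R-t)\le R. \]
If $t<-0.775R$, use a predecessor.
\end{proof}

Next we show that touching beads have many places of contact. Let $\nu_x(p)$ be the unit vector from $\pi(p)$ toward $\pi(x)$. We call $(p,p')$ a \emph{contact pair} for $x,y$ if the two points have the same time, this time is within $0.9R$ of those of $x$ and $y$, we have $r\le|p-p'|\le2r+1.5\epsilon$, and one of the following holds:
\begin{itemize}
\item[(C1)] $\delta_x(p),\delta_y(p')\in[98W,102W]$;
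\item[(C2)] $\delta_x(p),\delta_y(p')\in[r,102W]$ and $|\nu_x(p)+\nu_y(p')|\le10^{-3}$.
\end{itemize}

\begin{lemma}\label{lem:contact}
Suppose that $\|x-y\|\le2R+1.1\epsilon$ and that the times of $x,y$ differ by at most $1.6R$. Then every translate of $G_{n-1}$ contains at least $R^{1/4}$ contact pairs whose first points are at mutual horizontal distance at least $W$.
\end{lemma}

\begin{proof}
We find real pairs with room to spare. Rounding to the grid then moves each point by less than $\epsilon/50$ in norm. At the time halfway between $x$ and $y$, the cross-sections of the beads are discs of a common radius $a\ge0.2R$. Their centers are at distance $D\le2a+1.1\epsilon$.

Suppose $D\ge2a-200W$. Let $\lambda$ be the unit vector from the first center to the second. Let $m$ range over the horizontal segment of length $R^{1/3}$ that is perpendicular to $\lambda$ and centered at their midpoint. Put $p=m-(r+0.7\epsilon)\lambda$ and $p'=m+(r+0.7\epsilon)\lambda$. Both depths are $a-D/2+r+0.7\epsilon-O(R^{-1/3})$. The vectors $\nu_x(p)$ and $\nu_y(p')$ are $-\lambda$ and $\lambda$ up to $O(R^{-2/3})$. So (C2) holds.

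Suppose $D<2a'$, where $a'=a-100W$. For (C1) it suffices to find points $p$ of depth $100W+O(1)$ in both beads, and to take $p'$ at distance $1.5r$ east of $p$. The two circles of depth $100W$ have radius $a'$, so they meet. If $D\le R^{1/3}$ or $D\ge2a'-R^{1/3}$, their tangent lines at a common point make an angle $O(R^{-1/3})$. Then $p$ can range over a tangent segment of length $R^{1/3}$ through that point. Otherwise, move the time away from that of $x$ by any $\tau\le R^{1/3}/2$. The first circle gets radius $a'-\tau$ and the second a radius within $\tau$ of $a'$. They still meet, and we take $p$ on both.

In every case we can choose at least $R^{1/3}/(4W)\ge R^{1/4}$ points $p$ that are horizontally $2W$ apart.
\end{proof}

\section{The substitution}\label{sec:sub}

Fix $n\ge1$. We define the \emph{refinement} of a network of level $n$. It is a network of level $n-1$ in which each vertex $x$ is replaced by a \emph{block} of \emph{children}. Ties in all choices are broken lexicographically.

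\subsection{Markers}

Markers specify where hairs may have their tips. Divide the box $[-2R,2R)^3$, in the coordinates $[w,t]$, into half-open cubes of side $R/10$, called \emph{zones}. A \emph{marker} consists of
\begin{itemize}
\item a point $q\in G_{n-1}$, taken modulo translations by $128W$ in time;
\item a color and a zone;
\item a \emph{direction} $e\in\Z^2$ with $18\le|e|\le22$.
\end{itemize}
Its \emph{foot} is $\pi(q)+de$. Distances to and between markers are measured horizontally, from $\pi(q)$.

A \emph{cluster} is either a single marker, which counts as a first marker, or an ordered pair of markers. It is flagged as armed or unarmed. In a pair, the markers must be at distance at most $10^6W$ and have opposite directions, and their feet must differ by at least $d$ in each coordinate. A pair may be armed only if its markers are more than $3r$ apart or have rival colors.

Tile the plane by half-open squares with corners in $W\Z^2$. Number the squares modulo $128R\Z^2$ by integers less than $R^2$. Number the clusters whose first marker lies in a given square by $1,\dots,J-1$, so that $J=r^{O(1)}$. A \emph{seed} is a prime in $[R^2,2R^2]$ together with a polynomial $h$ of degree less than $K$ modulo that prime. Here $K$ is an absolute constant chosen in Lemma~\ref{lem:seed}, so a seed has $O(\ell_n)$ bits.

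Square $j$ \emph{proposes} its cluster number $h(j)\bmod J$, where $0$ means no cluster. A proposed cluster is \emph{kept} if its markers are more than $10^6W$ from those of all other proposed clusters. Fix a seed. In the rest of the definition we use only kept clusters, and each vertex $x$ places them in space by its $x$-coordinates.

\subsection{The skeleton}\label{sec:skeleton}

We first draw a coarse directed graph of \emph{nodes} and straight \emph{arcs}. Put $R'=R-10^4W$.

\emph{The shell.} For each $u\in\Z^2$ with $W|u|\le R'-W$, the vertex $x$ has a lower node at $x+[Wu,W|u|-R']$ and an upper node at $x+[Wu,R'-W|u|]$. The two nodes with $u=0$ are the \emph{apexes}. If $|u-u'|=1$ and $|u'|\ge|u|+1/3$, draw an arc from the lower node $u$ to the lower node $u'$, and one from the upper node $u'$ to the upper node $u$. If $W|u|>R'-2W$, draw an arc from the lower node $u$ to the upper node $u$.

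Changing a coordinate of largest absolute value by $1$ changes $|u|$ by at least $1/3$. Hence every shell node lies on a directed path from the lower apex to the upper one. Every point of depth $10^4W$ is within $6W$ of a shell node in norm.

\emph{The circuit.} Section~\ref{sec:sft} specifies a connected graph, depending on the numbers of ports of $x$, with layers $0,\dots,r^b$. Arcs go from one layer to the next. There are at most $r^b$ nodes and at most $r^b$ outgoing arcs per layer, and degrees are at most six. The first layer has $r$ \emph{inputs} for each incoming port, and the last has $r$ \emph{outputs} for each outgoing port. Only inputs lack incoming arcs, and only outputs lack outgoing arcs. Place all nodes of layer $j$ at $x+[g,jW]$, where $g=(R/(2\kappa),0)$.

\emph{The threads.} For each edge $x\to y$ and each $1\le i\le r$, a \emph{thread} joins the $i$th output of the relevant port of $x$ to the $i$th input of the relevant port of $y$. It is a straight segment, with two exceptions that consist of two segments each. If the edge enters $y$ by port $1$, thread $1$ goes through the lower apex of $y$. If it leaves $x$ by port $1$, thread $2$ goes through the upper apex of $x$.

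Each segment lasts between $0.19R$ and $1.3R$, and has horizontal length between $R/(2\kappa)$ and $0.26R$. Subdivide it evenly into arcs that last between $W/2$ and $W$.

All arcs now last between $W/3$ and $4W$ and have horizontal length at most $2W$. Their points have depth at least $10^4W$ in $x$ or a neighbor of $x$. For the shell, the circuit and the segments between them, this follows from concavity. A point on any other segment of the edge $x\to y$ is within $0.8R$ of $x$ or $y$ in norm.

Finally, put a new node at the middle of every arc and move it $10W$ to the east. The resulting half-arcs are called \emph{links}. Exactly one segment of each thread joins a node of $x$ to a node of $y$. We give the first half of its nodes to $x$ and the rest to $y$. Now every node belongs to one vertex.

The \emph{label} of a node $a$ of $x$ consists of $c(x)$, the zone of $a-x$, and a tag:
\begin{itemize}
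\item in the circuit, the tag names the node completely;
\item in the shell, it names the node with $u$ reduced modulo $10^{13}$;
\item on a thread, it gives the port, the thread number, the segment, and the serial number along the segment modulo $10^{13}$.
\end{itemize}
Distinct nodes of $x$ with the same label are then more than $10^5W$ apart horizontally. Number all possible labels by integers in $[0,r^{2b+1})$.

\subsection{Hubs, legs and hairs}

Consider a node of $x$ with label number $l$ and horizontal $x$-coordinates $w$. Its \emph{hub} is the point at the same time with horizontal coordinates
\begin{equation}\label{eq:hub}
W\lfloor w/W\rfloor+100d(5l+i)(1,1).
\end{equation}
Here $i\in\{0,\dots,4\}$ is least such that each coordinate of the hub differs by at least $40d$ from the corresponding coordinate of every marker within $10^5W$ of $w$. There are at most two such markers, and each excludes at most two values, so $i$ exists. The hub lies over the same square as the node. Hubs with different labels differ by at least $100d$ in each horizontal coordinate, even modulo $W$.

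Replace each link by a path of constant speed between the two hubs, made of an east--west \emph{leg} followed by a north--south leg. The first leg is \emph{owned} by the first node and the second leg by the second node. The path has horizontal length between $8W$ and $14W$ and lasts between $W/6$ and $2W$, so its speed is in $[4,84]$.

Now take a marker $(q,c,Z,e)$ with $c=c(x)$. Suppose that there is a point $p$ whose $x$-coordinates represent $q$, with $p-x\in Z$ and $r\le\delta_x(p)<128W$, and whose time $t$ is within $0.9R$ of that of $x$. There is at most one such $p$, because $Z$ fixes the sign of the time of $p-x$.

For each sign, take the point of depth $10^4W$ at time $t\pm10W$ that lies in the same horizontal direction from $x$ as $p$. Let $a^\pm$ be the lower or upper shell node closest to it in norm. The time of $a^\pm$ differs from $t$ by between $4W$ and $16W$. The projection of its hub is within $8W$ of
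\begin{equation}\label{eq:root}
\pi(p)+L\nu_x(p)\qquad\text{for some }L\in[9850W,10010W].
\end{equation}
Join $p$ to each of these two hubs by a path of constant speed with three legs:
\begin{enumerate}
\item the \emph{stub}, which projects to the segment from $\pi(p)$ to the foot;
\item a leg parallel to the axis $i$ for which $|e_i|$ is larger, ending at an \emph{elbow} whose $i$th coordinate is that of the hub;
\item a leg parallel to the other axis, ending at the hub.
\end{enumerate}
The first two legs are owned by the marker, and the third by $a^\pm$. The speed is in $[600,4000]$. The two paths, directed by time, form a \emph{hair} with \emph{tip} $p$.

We say that $x$ \emph{qualifies} for the marker at $p$ if, in addition, the two elbows and the two far ends of the stubs have depth at least $5d$ in $x$. The vertex $x$ \emph{serves} every marker for which it qualifies, with one exception:
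\begin{itemize}
\item[(S)] if $x$ qualifies for both markers of an armed pair, at points that are near on level $n-1$, then it serves only the first.
\end{itemize}
We include the hairs of the served markers and no others.

\subsection{The children}\label{sec:children}

Every leg has horizontal length at least $d$, by the choice of hubs, and speed in $[4,4000]$. So it lasts at least $2500r/\kappa$. Cut it into the least number of equal steps that last between $1.24r/\kappa$ and $1.26r/\kappa$. Move each division point to the nearest point with $x$-coordinates in $G_{n-1}$. These points are the vertices of the refinement, and the steps are its edges. The readings are the $x$-coordinates modulo $\Lambda_{n-1}$. Different paths share only their common hubs, even if they cross in space.

A corner between two legs is assigned to the earlier leg; in particular, a tip lies on a stub. A hub is regarded as an east--west leg of length zero, owned by its node. The children of $x$ are the vertices on its hairs and on the legs owned by its nodes. Thus each thread passes from one block to another along exactly one edge, its \emph{cut edge}.

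All hubs have one special color. There are four tip colors, which record whether the marker is first or second and whether its cluster is armed. The color of any other child records:
\begin{itemize}
\item whether its owner is a node, a first marker or a second marker;
\item whether its leg is east--west, north--south or a stub;
\item which of the at most ten paths at the owner's hub, or which half of the hair, contains it;
\item its serial number along the leg, modulo $10^8$.
\end{itemize}

\begin{lemma}\label{lem:refine}
The refinement of a network or fragment is a network or fragment of level $n-1$. Blocks are connected and, up to translation, depend only on the seed and the type of the parent. A child $u$ of $x$ satisfies $\|u-x\|\le2R$. It has depth at least $r$ in $x$ or a neighbor of $x$, and at least $4d$ if it is not on a stub. In particular, its bead is contained in a bead of level $n$.
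\end{lemma}

\begin{proof}
Before rounding, a step has horizontal length between $4r/\kappa$ and $0.06r$, and rises by between $1.24S_{n-1}r$ and $1.26S_{n-1}r$. So the edge vectors are allowed. Adjacent children have different colors. Every node has an incoming and an outgoing link. A shell hub meets at most five shell links, two thread links and two hairs, so degrees are at most ten. The two detouring threads connect the shell to the circuit within the block.

The depth bounds on links follow from those on arcs, and on hairs they follow from concavity. Rounding does not move a tip, and it changes other depths by at most $1$. This is harmless: a step along a stub covers an absolute fraction of it, so the other vertices of a stub have depth at least $(1+c)r$ for an absolute $c>0$. The last claim follows from $\|\cdot\|_n\le\|\cdot\|_{n-1}$. The remaining claims are immediate from the construction.
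\end{proof}

\begin{lemma}\label{lem:tracks}
Consider children that are at mutual horizontal distance at most $50r$ and whose parents have a common offset.
\begin{enumerate}
\item[(a)] If one of them is on a stub, then all are owned by markers of one cluster.
\item[(b)] Among any three of them, two have parents of the same color.
\item[(c)] If two of them, $u\ne u'$, have the same color, then their parents $x,x'$ are distinct, have the same color, and satisfy $\|(u-x)-(u'-x')\|\le R/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parents use the same horizontal coordinates. Before rounding, the children are horizontally less than $d$ apart, and each is within $2\cdot10^4W$ of its owner. So any markers among the owners belong to one cluster, and the hubs of the other owners avoid their coordinates by $40d$. A stub stays within $22d$ of its marker, which gives (a).

Suppose that two of the children are both on east--west legs, or both on north--south legs. The axis-parallel lines through a hub are at least $18d$ from the parallel lines through a foot. For the two feet of a pair this distance is at least $d$, and for hubs with different labels it is at least $100d$. So the two owners are the same marker, or are nodes with the same label. Together with (a) and the pigeonhole principle, this gives (b), since a marker or a label determines the color of the parent.

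In (c) the legs are of the same kind, and the color distinguishes first and second markers. So again the owners are the same marker or have the same label. Hence $c(x)=c(x')$, and $u-x$ and $u'-x'$ are within $O(W)$ of one zone. Zones have diameter less than $R/4$, which gives the estimate. If $x=x'$, then the owners coincide, and the color shows that the legs coincide. But distinct vertices of one color on a leg are at least $10^8r/\kappa>50r$ apart horizontally.
\end{proof}

Call a network or fragment of level $n$ \emph{proper} if all its vertices have the same offset, and distinct vertices of the same color are more than $50R_n$ apart horizontally. Call it \emph{separated} if no two distinct armed vertices are near.

\begin{lemma}\label{lem:preserve}
The refinement of a proper and separated fragment is proper and separated.
\end{lemma}

\begin{proof}
Properness follows from Lemma~\ref{lem:tracks}(c). Suppose that two distinct armed tips are near. By properness, each marker is served at most once, so the tips come from the two markers of an armed pair. These markers are at most $2.4r$ apart, so the parents have rival colors. The parents are within $2R+2.4r$ of each other in norm, so they coincide by properness or separation. This contradicts (S).
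\end{proof}

\subsection{Passing a clash down}

We now choose the seed. A \emph{test} consists of the readings, colors and relative position of two vertices $x,y$ that satisfy the hypothesis of Lemma~\ref{lem:contact}, and whose coordinate systems differ by some $v\in G_{n-1}/\Lambda_n$. There are at most $R^{10}$ tests. In a test, $x$ and $y$ agree on the grid of points with coordinates in $G_{n-1}$.

To a contact pair $(p,p')$ on this grid we associate two markers. The marker $m$ consists of the $x$-coordinates of $p$, the color $c(x)$, the zone of $p-x$ and a direction $e$. The marker $m'$ consists of the $y$-coordinates of $p'$, the color $c(y)$, the zone of $p'-y$ and the direction $-e$. Choose their representatives modulo $128R\Z^2$ as close to each other as possible. With $\nu=\nu_x(p)$, choose
\[ e_i\in\{\lfloor20\nu_i\rfloor,\lfloor20\nu_i\rfloor+1\}\qquad(i=1,2) \]
so that the feet differ by at least $d$ in coordinate $i$. This is possible because changing $e_i$ by $1$ changes that difference by $2d$.

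The \emph{demand} of the contact pair is as follows. If $m$ and $m'$ are more than $10^6W$ apart, it consists of two armed single clusters. Otherwise it is the pair $(m,m')$, which is armed exactly when $\pi(v)\in128r\Z^2$ and arming is permitted. A seed is \emph{good} if, for every test, the demanded clusters of some contact pair are kept. This property is decidable.

\begin{lemma}\label{lem:seed}
For a suitable absolute constant $K$, there is a good seed on every level.
\end{lemma}

\begin{proof}
Fix the prime, choose $h$ at random, and fix a test. For each contact pair from Lemma~\ref{lem:contact}, consider the event that the squares within $4\cdot10^6W$ of $m$ or $m'$ propose the demanded clusters and nothing else. On this event those clusters are kept.

Each event involves at most $K_0=O(1)$ squares modulo $128R\Z^2$, and each square is involved in $O(1)$ events. So we can select $\Omega(R^{1/4})$ events that involve disjoint sets of squares. With $K=200K_0$ they are $200$-wise independent. Each has probability at least $(2J)^{-K_0}=r^{-O(1)}$, so the expected number $\mu$ of those that occur is at least $R^{1/5}$. By \eqref{eq:tail} with $a=\mu/2$, the probability that none occurs is $O(\mu^{-100})=O(R^{-20})$. Sum over the tests.
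\end{proof}

From now on, refinement uses the least good seed unless we say otherwise.

\begin{lemma}[Descent]\label{lem:descent}
If $x$ and $y$ clash on level $n\ge1$, then some tip of $x$ and some tip of $y$ touch on level $n-1$, and either have different offsets or are both armed. In particular, these tips clash.
\end{lemma}

\begin{proof}
Move $y$ horizontally by as little as possible so that $x,y$ form a test. The move is at most $\epsilon/50$; no vertical move is needed, because the heights of $x-\rd(x)$ and $y-\rd(y)$ are integers. Take a contact pair $(p,p')$ whose demand is kept.

We claim that $x$ qualifies for $m$ at $p$. Put $\nu=\nu_x(p)$. Moving from $p$ by a horizontal vector $u$ with $|u|=O(W)$, and by time $\tau$, changes the depth by at least $\nu\cdot u-|\tau|-1$. At the far end of a stub, the change is thus at least $d(\nu\cdot e-1)$. At an elbow it is at least $9850W\nu_i^2-26W$ by \eqref{eq:root}, where $i$ is the axis for which $|e_i|$ is larger. Under (C1) these bounds suffice at once. Under (C2) we use $|e-20\nu|\le2$, which gives $\nu\cdot e\ge18$ and $|\nu_i|\ge(18/\sqrt2-2)/20>1/2$. This proves the claim. Under (C2) we also have $|-e-20\nu_y(p')|\le\sqrt2+0.02<2$, so the same argument shows that $y$ qualifies for $m'$ at $p'$.

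The vertex $x$ serves $m$, since it is a first marker. If $y$ serves $m'$, the two tips have the same height. After we move $y$ back, they are at distance at most $2r+2\epsilon=2r+\epsilon_{n-1}$, so they touch.

Otherwise (S) applies. The pair is armed, and $y$ serves $m$ at a point $p''$ near $p'$. The markers are then within $2.4r$ of each other. Since $\pi(v)\in128r\Z^2$ and $|p-p'|\le3r$, this forces $\pi(v)=0$ modulo $128R\Z^2$. Hence $\pi(p'')=\pi(p)$. As $|p-p'|\ge r$, the heights of $p''$ and $p$ differ by at most $1.4S_{n-1}r$, and they are equal if $n=1$. So these tips touch, also after we move $y$ back.

Finally, suppose that the tips have the same offset on level $n-1$. Then $y$ was not moved, and $\pi(v)\in128r\Z^2$. If $x$ and $y$ have different offsets, then $m$ and $m'$ are at least $125r$ apart. If not, then their colors are rivals. In both cases arming is permitted, so both tips are armed.
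\end{proof}

\section{Sparse towers}

A \emph{tower} is a sequence $(A_n)_{n\ge0}$ of networks such that $A_n$ has level $n$ and is the refinement of $A_{n+1}$. It is \emph{safe} if any two distinct touching tips of $A_0$ have the same offset and are not both armed. By Lemma~\ref{lem:descent}, a safe tower has no clash on any level $n\ge1$. Fix a safe tower for this section.

Since blocks are connected, the components on different levels correspond to each other. Two components belong to the same \emph{clan} if their offsets agree on all levels. Otherwise their offsets differ on all high levels. The \emph{shadow} of a clan is the union of the projections of its beads of all levels.

\begin{lemma}\label{lem:clans}
\begin{enumerate}
\item[(a)] Every clan is proper on every level.
\item[(b)] Distinct clans have disjoint shadows.
\item[(c)] Every point of a shadow is on the boundary of an open half-plane contained in that shadow.
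\item[(d)] There are at most two clans.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $x_n\ne y_n$ violate properness on level $n$. By induction using Lemma~\ref{lem:tracks}(c), their ancestors $x_j,y_j$ are distinct, have the same color and are horizontally within $50R_j$. Moreover,
\[ \|x_j-y_j\|_j\le\|x_{j-1}-y_{j-1}\|_{j-1}+R_j/3. \]
For large $j$ this gives $\|x_j-y_j\|_j\le R_j$, so they clash.

(b) Suppose that points of beads of two clans lie on one vertical line, at distance $m$. By Lemmas~\ref{lem:refine} and~\ref{lem:cover}, for all large $j$ these points lie in beads of vertices $x_j,y_j$ of the respective clans, within height $0.775S_jR_j$ of the centers. Then $\|x_j-y_j\|_j\le2R_j+m/S_j$, and the heights of $x_j,y_j$ differ by at most $1.55S_jR_j+m$. Since $S_j\epsilon_j\to\infty$, they clash for large $j$.

(c) A point $w$ of a shadow lies, for all large $j$, in a disc of radius $R_j$ inside the shadow. Write its center as $w+s_j\lambda_j$ with $0\le s_j\le R_j$ and $|\lambda_j|=1$. Pass to a subsequence with $\lambda_j\to\lambda$. Every $w'$ with $\lambda\cdot(w'-w)>0$ is eventually in these discs.

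(d) Among three open half-planes, two intersect.
\end{proof}

A clan does pass over itself, but never close to another clan.

\begin{lemma}\label{lem:inside}
Let $u\ne u'$ be vertices of one clan on level $n$, at horizontal distance at most $5R_n$. Suppose that they have distinct parents, or that both are tips. Then $\pi(u)$ is at distance at least $200R_n$ from the shadow of any other clan.
\end{lemma}

\begin{proof}
Use the notation of level $n+1$, so that $r=R_n$. By Lemma~\ref{lem:clans}(b) and (c), it suffices to find, for each unit vector $\lambda$, a point $w$ in the shadow of the clan with $\lambda\cdot(w-\pi(u))\ge3d$.

If $u$ or $u'$ is not on a stub, it has depth at least $4d$ in some bead, and we are done. Otherwise they lie on stubs of markers of one cluster. By properness each marker is served at most once in the clan, so the hypothesis implies that the two markers are distinct. Their directions are opposite, so one of them has $\lambda\cdot e\ge0$. Its foot $f$ satisfies $\lambda\cdot(f-\pi(u))\ge-5r-1$ and lies under a point of depth at least $5d$. Take $w=f+5d\lambda$.
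\end{proof}

\begin{proposition}\label{prop:cylinder}
For every $\rho$ there is an $H$ with the following property. In any safe tower, among three vertices of $A_0$ at mutual horizontal distance at most $\rho$, two have heights within $H$ of each other.
\end{proposition}

\begin{proof}
Choose $n$ with $R_n\ge10\rho$. A vertex of $A_0$ is within $2.1R_j$ of its ancestor on level $j$, in the norm $\|\cdot\|_j$. So the three ancestors on level $n$ are horizontally within $5R_n$ of each other. If they are in one clan, then two have the same parent, by Lemma~\ref{lem:tracks}(b) and properness. Otherwise two are in one clan and the third is in another, and the first two have the same parent by Lemma~\ref{lem:inside}. So $H=5S_{n+1}R_{n+1}$ works.
\end{proof}

\section{SFT implementation}\label{sec:sft}

We now define a reversible local rule that forces a network of level $0$ to be the bottom of a tower. Edges carry messages. Each vertex computes its outgoing messages from its incoming ones, and each block simulates this computation for its parent.

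\subsection{Messages and gates}

Good seeds may take too long to find, so we check them on higher levels. Add a list of seeds $s_1,\dots,s_n$ to each type of level $n$. Neighbors must have equal lists. Refinement uses $s_n$ and passes the rest of the list to the children. A type is \emph{admissible} if it obeys the conditions on networks, and $s_j$ is the least good seed whenever $j\le n$ and the exhaustive search on level $j$ halts within $n$ steps. Types have $O(\ell_n)$ bits, and children of admissible types are admissible.

The \emph{address} of a child names its hub, or else its link or hair, its leg and its serial number. A \emph{payload} of level $n$ consists of two strings, each as long as a type of level $n+1$, and one bit. A \emph{message} of level $n$ consists of
\begin{itemize}
\item an admissible type $\Theta$ of level $n+1$;
\item the address of a child in the block of $\Theta$, and an outgoing port of that child;
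\item a payload.
\end{itemize}
If the edge so named is a cut edge, the payload must have the form $(\Theta,\Theta',i)$. Here $\Theta'$ is an admissible type that \emph{fits} $\Theta$: the two types have equal seeds and give the same description of the edge whose thread is cut. A message thus determines the parent type, address and port of both ends of its edge, and hence the types of both ends.

Each child has a \emph{gate}, which is a partial bijection from tuples of incoming payloads to tuples of outgoing payloads. The gates at the hubs of the circuit are given below. Every other child copies the payload along the thread or circuit arc through it, if there is one, and requires the all-zero payload on its remaining edges.

Define a relation $f_n$ between tuples of incoming and outgoing messages. It holds if all the messages name the same parent type and address for their common vertex, each port of that vertex has its own message, and the payloads obey the gate. This is a partial bijection. Indeed, either tuple determines the parent type and address, hence the gate, and hence the other payloads. These data determine the other messages; for an incoming cut edge, $\Theta$ is read from the payload.

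A \emph{run} of level $n$ is a network or fragment with a message on every edge, including those with a missing end. We require that the messages name the actual types and ports, and that $f_n$ holds at every vertex.

\subsection{The circuit}

Consider a block of a vertex of level $n\ge1$. Messages of level $n$ have $O(\ell_{n+1})=O(\log^4r)$ bits, and we pad them to $r$ bits. For such a message $\mu$, let $\enc(\mu)$ be the sequence of $r$ payloads $(\Theta,\Theta',\mu_i)$, where $\Theta,\Theta'$ are the types of the two ends named by $\mu$, and $\mu_i$ is its $i$th bit. The circuit is to compute the partial bijection
\[ F:(\enc(\mu_j))_j\longmapsto(\enc(\mu'_k))_k,\qquad\text{where }f_n((\mu_j)_j)=(\mu'_k)_k, \]
and where $j$ and $k$ range over the incoming and outgoing ports of the vertex.

Suppose that $\Pi$ is a program of length at most $r$ that computes $f_n$, its inverse, and the types named by a message, each within $r$ steps. A fixed Turing machine, given $\Pi$ and $n$, then computes $F$ and $F^{-1}$ in time $r^{O(1)}$, and reports when they are undefined.

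We apply the method of \cite{Be,To}, using \emph{registers} that each hold one payload. The available gates are NOT, controlled-NOT and Toffoli gates on specified bits of at most three registers, and identity gates. We also allow a gate that passes one register through and creates a zero register, and its inverse, which absorbs a register and is defined only if that register is zero. The circuit does the following.
\begin{enumerate}
\item It creates the output registers and enough work registers.
\item It evaluates the tableau of the computation of $F$ into fresh zero bits, copies out the result and a failure bit, and undoes the evaluation.
\item It evaluates $F^{-1}$ on the result in the same way, adds the value to the input modulo $2$, and undoes the evaluation.
\item It absorbs all registers except the output registers.
\end{enumerate}
This computes exactly $F$, since outside the domain the failure bit cannot be absorbed.

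Insert identity gates that connect all registers and bring the number of steps to exactly $r^b$, with at most $r^b$ registers. The exponent $b$ is absolute. The graph used in Section~\ref{sec:skeleton} has a node for each register at each step, with the nodes in a common gate merged. Because tableaux are regular, the gate at a given step can be computed in time polynomial in $\log r$ and the length of $\Pi$. The graph and its gates are defined for any program $\Pi$, correct or not.

\subsection{Closing the loop}

Given a type of level $n+1$ and the text of $\Pi$, we can recognize addresses and compute the type, gate and neighbors of an addressed child in time polynomial in $\ell_{n+1}$ and the length of $\Pi$. Indeed, this involves $O(1)$ nodes and gates, $O(1)$ values of the seed polynomial, and $O(1)$ comparisons and roundings of algebraic numbers of bounded degree and polynomial size. Hence $f_n$ and $f_n^{-1}$ are computable in polynomial time, uniformly in $n$. This algorithm reads $\Pi$ but does not execute it.

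By the recursion theorem, used as in \cite{DRS}, we may take $\Pi$ to be this very algorithm. It has length $O(\log\ell_0)$. On level $n\ge1$ it runs in time $\ell_{n+1}^{O(1)}=(\log r)^{O(1)}$. We now fix $\ell_0$ so large that both quantities are at most $r$ on all these levels, and that all earlier estimates hold.

By construction, the refinement of a run of level $n+1$ is a run of level $n$. Put $\enc(\mu)$ on the threads of an edge with message $\mu$, and evaluate the circuits. The converse also holds.

\begin{lemma}\label{lem:decode}
Let $A$ be a connected run of level $n$ with no missing vertices, in which each vertex is determined by its position, reading and color. Then $A$ is the refinement of a run of level $n+1$ with the same properties.
\end{lemma}

\begin{proof}
Let a vertex $u$ have parent type $\Theta$ and address $a$. Every undirected path from $a$ in the block of $\Theta$ lifts to a path from $u$, whose vertices have parent type $\Theta$ and the corresponding addresses. The position, reading and color of its endpoint depend only on the final address. By hypothesis, so does the endpoint itself. Hence $A$ is partitioned into translated blocks. We make each of them a vertex of level $n+1$, with its type and the position given by the translation.

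All these types have the same seeds, by connectedness. If two of the new vertices have the same position, reading and color, then so do the hubs of their lower apexes, by \eqref{eq:hub}. Those hubs then coincide, and so do the two blocks.

The $r$ cut edges at a port of a block of type $\Theta$ lead to blocks whose position, reading and color are prescribed by $\Theta$. So they all lead to the same block, at the prescribed port. This defines the edges on level $n+1$. We assemble the message of such an edge from the bits on its threads. The payloads on these threads contain the actual types of the two ends. Since each circuit computes $F$, the assembled strings are messages, they name those types, and they satisfy $f_{n+1}$.
\end{proof}

Starting from level $0$ and iterating, we obtain nested lists of seeds that are admissible on all levels. All the seeds are therefore the least good ones, and we have a tower.

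\begin{lemma}\label{lem:exist}
There is a nonempty, proper and separated run of level $0$ with positions in $\Z^3$ and no missing vertices.
\end{lemma}

\begin{proof}
Take any admissible type of level $n+1$ with the least good seeds, and a child in the interior of a shell link. With zero payloads, this child alone is a run of level $n$. Refine it $n$ times. By Lemma~\ref{lem:preserve}, the resulting fragment of level $0$ is proper and separated.

Choose a root by passing to the hub of the lower apex at each refinement. Each refinement increases its graph distance from the vertices with missing neighbors, so this distance is at least $n$. Translate the root to the origin. Degrees are bounded and there are finitely many messages of level $0$. So along a subsequence, the labeled balls of every radius around the root stabilize. The limit is the required run.
\end{proof}

\section{Realizations of the construction}

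\subsection{Wang cubes}

A \emph{state} is a pair of message tuples related by $f_0$. There are finitely many states, and each determines a type of level $0$. Put $B=2R_0$, and let $Q$ be a large multiple of $B$. Choose distinct multiples $a(c)$ and $a(c,j)$ of $B$ in $[0,Q)$, for all colors $c$ and all $1\le j\le10$.

We magnify the horizontal directions by $Q$. A vertex of color $c$ at $(w,z)$ has its \emph{core} at the cell $(Qw+a(c)(1,1),z)$. Horizontal distances are still measured before magnification, unless we speak of cells.

An edge $x\to y$ that leaves $x$ by port $j$ and rises by $h$ is drawn as a face-connected \emph{wire} with three parts.
\begin{enumerate}
\item It runs east or west from the core of $x$ to first coordinate $Q\pi(x)_1+a(c(x),j)$.
\item It runs north or south to the second coordinate of the core of $y$. It climbs one cell in each of the first $h$ columns after the corner.
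\item It runs east or west to the core of $y$.
\end{enumerate}
There is room to climb, since $h<B$ and the horizontal length of the middle part is a nonzero multiple of $B$ cells.

A tip also has a \emph{plate}. This consists of the cells at the height of its core, within $Q(R_0+100)$ cells of the core, whose first or second coordinate is congruent to that of the core modulo $Q$. The \emph{figure} of a state is the union of its core, the wires of all its edges, and its plate if it has one. It is a finite face-connected set.

An \emph{entry} is a state together with a cell of its figure, given relative to the core. A cube is a set of entries that satisfies the following conditions. The empty set is the zero cube.
\begin{itemize}
\item[(W1)] At most one entry is a core.
\item[(W2)] If an entry is the far end of a wire, then there is a core entry whose state has the same message at the matching port.
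\item[(W3)] The vertices described by the entries all have the same offset.
\item[(W4)] At most one entry lies in the plate of an armed tip.
\end{itemize}
Condition (W3) compares only readings and relative positions, so it does not depend on where the cube is placed. The color of a face lists the entries whose figures continue through it, each as a state together with an unordered pair of adjacent cells. Let $X$ be the set of tilings by these cubes.

Matching faces force every entry to extend to a whole figure. So a tiling is determined by its cores and their states, and by (W2) these form a run of level $0$. By (W1) and Lemma~\ref{lem:decode}, applied to each component, this run is the bottom of a tower.

The tower is safe. Indeed, if two tips touch, then their plates have the same height, and the discs they span share a disc of radius $40$. In that disc an east--west line of one plate crosses a north--south line of the other. The plates therefore share a cube, and (W3) and (W4) apply.

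Conversely, the figures of the run in Lemma~\ref{lem:exist} satisfy (W1)--(W4). Properness gives (W1) and (W3), and separation gives (W4). So $X$ contains a nonzero tiling.

\begin{lemma}\label{lem:det}
The SFT $X$ is deterministic in both vertical directions.
\end{lemma}

\begin{proof}
Every vertex has a predecessor, and all its predecessors are strictly lower. Their cores and states determine its core and its incoming messages, and $f_0$ then determines its state. By induction on height, the cores and states at negative heights determine all the others. For the other direction, use successors and $f_0^{-1}$.
\end{proof}

\begin{lemma}\label{lem:two}
Every column of a tiling in $X$ contains at most two nonzero cubes.
\end{lemma}

\begin{proof}
Suppose first that the column meets figures of only one clan. After a translation, the vertices of this clan lie in $\Z^3$. Those within horizontal distance $2R_0$ of the column have distinct colors, by properness.

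All east--west pieces through the column have the same residue $a(c)$ modulo $Q$. They lie at the height of the one nearby vertex of color $c$, and so contribute at most one cube. The north--south pieces belong to a single plate or a single wire. They contribute at most one cube, unless the wire climbs in this column. A climbing column has two cubes of the wire and meets no east--west piece, because its second coordinate is not a multiple of $B$.

Now suppose that the column meets figures of two clans. It is then within distance $102$ of both shadows. A wire lies more than $R_0/2$ inside the projection of a bead of its own clan. As the shadows are disjoint, the column meets no wire. By Lemma~\ref{lem:inside} with $n=0$, it meets at most one plate of each clan. There is no third clan.
\end{proof}

\begin{lemma}\label{lem:rows}
If two distinct cores in a tiling have the same second coordinate, then their first coordinates differ by more than $3Q$ cells, whatever their heights.
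\end{lemma}

\begin{proof}
Otherwise the two vertices are within horizontal distance $6$. Their beads have overlapping projections, so they are in one clan. The common second coordinate then shows that they have the same color. This contradicts properness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Determinism is Lemma~\ref{lem:det}, and Lemma~\ref{lem:two} gives $\beta(X)\le\alpha(X)\le2$. Erasing everything except the states at the cores is an injective block code. By Lemma~\ref{lem:rows} its image has a $1$-sparse trace, so $\underline\beta(X)\le\underline\alpha(X)\le1$.

Under any conjugacy, each nonzero cell of the image of a tiling is within a bounded distance of a nonzero cube, and hence of a core. By Proposition~\ref{prop:cylinder} there is an $H$, depending only on the conjugacy, such that no column has three nonzero cells at mutual distance more than $H$. So two intervals of radius $H$ cover the nonzero cells of each column, and $\overline\beta(X)\le2$.

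For the lower bounds, let $Y$ be any set of Wang tilings with a nonzero point $y$. All five quantities are at least $1$. Suppose that $\beta(Y)=1$, so that the nonzero cubes in any column are within some distance $D$ of each other. The zero configuration is a limit of vertical translates of $y$, so opposite faces of the zero cube have equal colors. The tiling $y$ and its translate upward by $D+1$ have disjoint supports. Every face between these supports has the color of the zero cube on both sides. Their superposition is therefore a tiling, which contradicts the choice of $D$. Hence $\beta(Y)\ge2$, and both $\alpha(Y)$ and $\overline\beta(Y)$ are at least $\beta(Y)$.
\end{proof}

\subsection{Binary alphabet}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
For each $1\le i\le k$ and each state $s$, choose a set $D(i,s)$ of $k+1$ powers of two, with all these sets disjoint. A nonzero difference of two powers of two determines them both. So translates of these sets share at most one point, unless they are the same translate of the same set. The states do not depend on $Q$, so we may assume that all the sets lie in $[0,Q)$.

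Define a block code $\phi:X^k\to\{0,1\}^{\Z^3}$ as follows. Whenever the $i$th tiling has a core with state $s$ at $p$, write ones at the cells $p+(j,0,0)$ with $j\in D(i,s)$. Write zeros elsewhere.

By Lemma~\ref{lem:rows}, an east--west interval of $Q$ cells meets at most one written set from each tiling. Hence a translate of $D(i,s)$ that was not written contains at most $k$ ones. We can therefore recover all cores and states, and $\phi$ is injective. Its image $Y$ is an SFT conjugate to $X^k$, so it is deterministic in both vertical directions.

By Lemma~\ref{lem:rows} again, each tiling contributes at most one $1$ to each column. Conversely, by translating the $k$ tilings independently or taking some of them to be zero, we can put up to $k$ ones at any prescribed heights of a column. So $T(Y)=X_{\le k}$.
\end{proof}

\section{Open questions}

Theorem~\ref{thm:binary} realizes an infinite family of the sofic shifts that are excluded in two dimensions by \cite{PS}. The general problem, which is Question~3 of \cite{ST}, is not settled here.

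\begin{question}
Is every nonempty one-dimensional sofic shift the trace of a $\Z^3$-SFT?
\end{question}

Our set of cubes is enormous, and its scales grow very quickly. The growth is used in Lemmas~\ref{lem:contact} and~\ref{lem:seed}, where two tangent beads must stay close along a stretch much longer than a bead of the level below.

\begin{question}
Can a $1$-sparse trace be obtained from a hierarchy with a constant scaling factor, like the one that gives a $2$-sparse trace in \cite{ST}?
\end{question}

\begin{thebibliography}{9}

\bibitem{BR} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{Proc. 35th FOCS}, 276--287, 1994.

\bibitem{Be} C.~H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.} 17:525--532, 1973.

\bibitem{DRS} B.~Durand, A.~Romashchenko and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} 78:731--764, 2012.

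\bibitem{Ga} P.~G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103:45--267, 2001.

\bibitem{PS} R.~Pavlov and M.~Schraudner. Classification of sofic projective subdynamics of multidimensional shifts of finite type. \emph{Trans. Amer. Math. Soc.} 367:3371--3421, 2015.

\bibitem{Sa} V.~Salo. Subshifts with sparse traces. \emph{Studia Math.} 255, 2020. arXiv:1605.09623.

\bibitem{ST} V.~Salo and I.~T\"orm\"a. A three-dimensional SFT with sparse columns. arXiv:2512.10499, 2025.

\bibitem{To} T.~Toffoli. Reversible computing. In \emph{Proc. 7th ICALP}, LNCS 85, 632--644, 1980.

\bibitem{Zi} C.~Zinoviadis. \emph{Hierarchy and Expansiveness in Two-Dimensional Subshifts of Finite Type}. PhD thesis, University of Turku, 2016. arXiv:1603.05464.

\end{thebibliography}

\end{document}
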